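\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\O{{\cal O}}
\def\F{{\cal F}}
\def\B{{\cal B}}
\def\bG{{\bf G}}
\def\bL{{\bf L}}
\def\bT{{\bf T}}
\def\bU{{\bf U}}
\def\bS{{\bf S}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\End{{\rm End}}
\def\Br{{\rm Br}}
\def\Res{{\rm Res}}
\def\Ind{{\rm Ind}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\bigskip}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\stat}[2]{\bigskip\noindent{\bf #1}\quad{\it #2}\par}
\newcommand{\pf}{\medskip\noindent{\it Proof.}\quad}

\begin{document}

\begin{center}{\large\bf
2-blocks and normal subgroups of their fusion systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract} We prove an analogue for 2-blocks of Goldschmidt's theorem on strongly closed abelian subgroups. It shows that a 2-block with arbitrary defect group is basically Morita equivalent to its Brauer correspondent at any normal subgroup of its fusion system, apart from obstructions given by the Bender groups and the Janko group $J_1$. The theorem of Wu, Zhang and Zhou on the defect groups $\mathbb Z_{2^n}\times \mathbb Z_{2^n}\times \mathbb Z_{2^m}$ is a special case.

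\bigskip\noindent{\bf Keywords}: Finite groups; blocks; fusion systems; basic Morita equivalences

\sect{1. Introduction}

Fix a complete discrete valuation ring $\O$ of characteristic 0 whose residue field $k$ is algebraically closed of characteristic 2, and whose fraction field is large enough for the finite groups that occur. Let $b$ be a block of a finite group $G$, with maximal Brauer pair $(P,e_P)$ and fusion system $\F$. For $Q\le P$ we write $(Q,e_Q)$ for the Brauer pair contained in $(P,e_P)$. The subgroup $Q$ is {\it normal in} $\F$ if $N_\F(Q)=\F$, and $O_2(\F)$ is the largest such subgroup. For $Q$ normal in $\F$, the block $b_Q$ of $N_G(Q)$ covering $e_Q$ again has fusion system $\F$. We call it the {\it Brauer correspondent of $b$ at $Q$}.

An abelian defect group $P$ is normal in $\F$, and Brou\'e's conjecture predicts that $b$ and $b_P$ are derived equivalent. Wu, Zhang and Zhou \cite{WZZ}, building on \cite{EKKS}, proved that they are Morita equivalent when $P=\mathbb Z_{2^n}\times \mathbb Z_{2^n}\times \mathbb Z_{2^m}$ with $n\ge2$. Since then Eaton and Livesey \cite{EL} have classified the blocks with abelian defect groups of rank at most 4. Zhang and Zhou \cite{ZZ} have obtained a basic Morita equivalence between $b$ and $b_P$ when $P$ is abelian with no direct factor of order 2. For nonabelian $P$, Eaton \cite{Ea} has treated the Suzuki 2-groups and Gautam \cite{Ga} the controlled blocks with 2-generated defect groups, both using work of An on controlled blocks of quasisimple groups.

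All these results restrict the isomorphism type of $P$, and in all of them $P$ is normal in $\F$. We remove both hypotheses. Let $\B$ be the class of quasisimple groups whose simple quotient is one of
$$SL_2(2^n),\quad Sz(2^{2n-1}),\quad PSU_3(2^n)\quad(n\ge2),\qquad J_1 .$$

\stat{Theorem.}{Every 2-block $b$ is basically Morita equivalent to a block $h$ of a finite group $H$ with the following properties. Identify the fusion systems of $b$ and $h$, and let $K$ be the product of the components of $H$ that belong to $\B$.

\smallskip\noindent{\rm (a)} $O_2(\F)$ is a Sylow 2-subgroup of $O_2(H)K$.

\smallskip\noindent{\rm (b)} If $Q$ is normal in $\F$ and $Q\cap K\le Z(K)$, then $Q$ is normal in $H$, and $b$ is basically Morita equivalent to $b_Q$.

\smallskip\noindent{\rm (c)} For $Q=O_2(\F)$, the blocks $b$ and $b_Q$ are basically Morita equivalent if and only if $K=1$.}

\bigskip The obstruction can often be excluded by looking at $Q$ alone.

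\stat{Corollary 1.}{Let $Q$ be normal in $\F$. Assume that there is no $y\in\Aut_\F(Q)$ of odd order such that $[Q,y]$ is isomorphic to a Sylow 2-subgroup of a group in $\B$. Then $b$ and $b_Q$ are basically Morita equivalent.}

\bigskip Recall that $\F$ is {\it constrained} if $O_2(\F)$ contains its centralizer in $P$. This holds for all controlled blocks, and for all blocks that have the fusion system of a solvable group.

\stat{Corollary 2.}{If $\F$ is constrained, then every component of $H$ belongs to $\B$, the group $P$ is a Sylow 2-subgroup of $H$, and $\F=\F_P(H)$.}

\bigskip For abelian $Q$ the subgroup $[Q,y]$ is a direct factor of $Q$, so Corollary 1 applies unless $\mathbb Z_2\times\mathbb Z_2$ is a direct factor. Taking $Q=P$ recovers the main theorems of \cite{WZZ} and \cite{ZZ}. The equivalences pass to $k$, and from there to coefficient rings of characteristic 2. For $Q$ central in $\F$, Corollary 1 is a block version of Glauberman's $Z^*$-theorem. No group in $\B$ is superfluous, as the proof of (c) shows.

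The proof replaces the components of $G$ by smaller groups, one conjugacy class at a time (Section 3). Each replacement has to be basic and compatible with all automorphisms. We construct such replacements from Deligne--Lusztig varieties in Section 4 and from stable equivalences in Section 5. Section 6 examines the blocks that remain. We use the classification of finite simple groups, the block distribution in exceptional groups \cite{En,KM}, and known data on sporadic groups \cite{At,La}.

\sect{2. Preliminaries}

This section fixes some conventions and compares the fusion system of a block with those of the blocks it covers.

\para{2.1.} A Morita equivalence between blocks of $G$ and $G'$ is {\it basic} if its bimodule has an endopermutation source. By \cite[Corollary 7.4]{P}, this holds if a vertex meets $G\times1$ and $1\times G'$ trivially. Basic Morita equivalences can be composed, and they identify defect groups and fusion systems \cite[7.6]{P}. They induce basic Morita equivalences between the blocks of the normalizers of corresponding Brauer pairs \cite{PZ}.

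If $Z$ is a normal 2-subgroup and $G/C_G(Z)$ is a 2-group, the blocks of $G$ and $G/Z$ correspond, with fusion systems $\F$ and $\F/Z$. We write $M_Z$ for the $Z$-coinvariants of a module $M$. We denote by $\nu(G)$ the product of the orders of the nonabelian composition factors of $G$. It does not increase on passing to subgroups or quotients.

\para{2.2.} Goldschmidt's theorem \cite{Go} concerns an abelian subgroup $V$ that is strongly closed in a Sylow 2-subgroup of a finite group. Modulo its largest normal subgroup of odd order, the normal closure of $V$ is a central product of an abelian 2-group and quasisimple groups. Each of the latter meets $V$ noncentrally, and either belongs to $\B$, or covers $PSL_2(q)$ with $q\equiv\pm3\pmod 8$, or is a Ree group ${}^2G_2(q)$.

If $O_2(\F)\ne1$, then $\Omega_1(Z(O_2(\F)))$ is a nontrivial strongly closed abelian subgroup. In particular $O_2(\F)=1$ if the involutions of $P$ are all $\F$-conjugate and do not all commute.

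\stat{Lemma 2.3.}{Let $N\trianglelefteq G$, let $R$ be a 2-subgroup of $G$, and let $\hat e$ be a block of $C_G(R)$ covering a block $e$ of $C_N(R)$. Every 2-element $y$ of $N_N(R,e)$ fixes $\hat e$.}

\pf We use Dade's graded centralizer algebra. The element $y$ acts trivially on $C_G(R)/C_N(R)$. By the Fong--Reynolds correspondence we may replace $C_G(R)$ by the stabilizer $C$ of $e$. The algebra $(kCe)^{C_N(R)}$ is graded by $C/C_N(R)$, and its identity component $Z(kC_N(R)e)$ is local. So the homogeneous nonunits span a nilpotent ideal $I$, and the homogeneous components of the quotient have dimension at most 1. The 2-element $y$ preserves these components and hence acts trivially on them. Thus the central idempotents $\hat e$ and $\hat e^y$ agree modulo $I$, and so they are equal.

\para{2.4.} Let $f$ be a block of a subgroup $N$ of $G$ with $bf=b$. Let $P_1\le P$ normalize $N$ and $f$, and assume that $P_1\cap N$ is a defect group of $f$. Choose a primitive idempotent $j\in(kNf)^{P_1}$ with $\Br_{P_1}(j)e_{P_1}\ne0$. For $R\le P_1$, the idempotent $\Br_R(j)$ lies in a single block $f_R$ of $C_N(R)$, and $f_Re_R\neq 0$. The blocks of the groups $C_{NP_1}(R)$ covering the $f_R$ define the fusion system on $P_1$ of $f$ as a block of $NP_1$. By Lemma 2.3 we have the following.

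\smallskip\noindent{\bf 2.4.1.}\quad If $C_G(R)$ normalizes $N$, then every 2-element of $N_N(R,f_R)$ induces an element of $\Aut_\F(R)$.

\stat{Lemma 2.5.}{{\rm (i)} Let $Q\trianglelefteq P$. Assume that, for every $\F$-essential subgroup $R$, the group $Q$ is contained in $R$ and normalized by $O^{2'}(\Aut_\F(R))$. Then $Q\le O_2(\F)$.

\noindent{\rm (ii)} If $b$ covers a $G$-stable block $f$ of $N\trianglelefteq G$, with fusion system $\F_f$ chosen as in 2.4, then $O_2(\F)\cap N\le O_2(\F_f)$.}

\pf (i) The product of all such subgroups $Q$ has the same properties and is invariant under $\Aut_\F(P)$. By Alperin's fusion theorem, $\F$ is generated by $\Aut_\F(P)$ and the groups $O^{2'}(\Aut_\F(R))$. So this product is normal in $\F$.

(ii) The subgroup $Q=O_2(\F)\cap N$ is normal in $\F$. Let $R$ be $\F_f$-essential and put $Y=O^{2'}(\Aut_{\F_f}(R))$. By 2.4.1 each element of $Y$ extends to an automorphism of $RQ$ normalizing $Q$. Hence $\Aut_Q(R)\le O_2(Y)={\rm Inn}(R)$. As $R$ is centric, we get $N_Q(R)\le R$ and so $Q\le R$. Now apply (i).

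\sect{3. Replacement of components}

Here we explain how a Morita equivalence for a component gives one for the whole group. The construction is in the spirit of the graded Morita equivalences of Marcus \cite{Ma} and of Sp\"ath's butterfly theorem.

\para{3.1.} Let $c$ be a block of a quasisimple group $L$. A {\it replacement} for $(L,c)$ consists of a finite group $A$ and an $\O A$-lattice $M$. We require that $L\trianglelefteq A$, that $A$ induces on $L$ the full stabilizer $\Aut(L)_c$, and that, with $L'=C_A(L)$, the following hold.

\smallskip\noindent{\bf 3.1.1.}\quad As a bimodule, via $xmy=xy^{-1}m$, the lattice $M$ induces a Morita equivalence between $\O Lc$ and a block algebra of $L'$.

\smallskip\noindent{\bf 3.1.2.}\quad The vertices of $M$ meet $L$ and $L'$ trivially.

\smallskip\noindent{\bf 3.1.3.}\quad $\nu(L')<\nu(L)$.

\smallskip It suffices to check 3.1.1 for a block $c'$ of a normal subgroup $L_0'$ of odd index in $L'$. Indeed, the action on $M$ then extends the projection $\O L'_0\to\O L'_0c'$ to $\O L'$. This gives $\O L'c'\cong\O L_0'c'\otimes_\O\O[L'/L'_0]$, and $M$ belongs to the block defined by the trivial character of $L'/L'_0$.

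Conditions 3.1.1 and 3.1.2 pass to $A/Z$ and $M_Z$ if $Z\le Z(L)=L\cap L'$ is normal in $A$ and $M_Z\neq0$. This is because the ideals generated by the elements $z-1$, $z\in Z$, correspond under the Morita equivalence.

\stat{Proposition 3.2.}{Let $L$ be a component of $G$ and $N$ the product of its conjugates. Assume that $b$ covers a $G$-stable block $f$ of $N$, and let $c$ be the block of $L$ covered by $f$. If $(L,c)$ has a replacement, then $b$ is basically Morita equivalent to a block of a group $G'$ with $\nu(G')<\nu(G)$.}

\pf Choose representatives for the $t$ cosets of $N_G(L)$. They give an isomorphism $N\cong L^t/Z$ with $Z$ central, and a homomorphism $G\to\Aut(L)_c\wr S_t$. Let $\Gamma$ be its image and $W$ the preimage of $\Gamma$ in $A\wr S_t$. Then $Z\trianglelefteq W$, and the kernel of $W/Z\to\Gamma$ is $N'=(L')^t/Z$.

Let $\Delta$ be the fibre product of $G$ and $W/Z$ over $\Gamma$. It contains $N'$, and the diagonal copy of $N$, as normal subgroups with trivial intersection. We have $\Delta/N'=G$. Put $G'=\Delta/N$. Then $N'\trianglelefteq G'$ and $G'/N'\cong G/N$, so $\nu(G')<\nu(G)$. Moreover $\Delta$ is the fibre product of $G$ and $G'$ over $G/N$.

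The group $A\wr S_t$ acts on $M^{\otimes t}$, so $\Delta$ acts on $M_N=(M^{\otimes t})_Z$. This module induces a Morita equivalence between $\O Nf$ and a block algebra $\O N'f'$. By \cite[Theorem 3.4]{Ma}, $\Ind_\Delta^{G\times G'}M_N$ induces a Morita equivalence between $\O Gf$ and $\O G'f'$.

If $V$ is a vertex of $M$, then $M^{\otimes t}$ is relatively $(V\wr S_t)$-projective, and $V\wr S_t$ meets $L^t$ and $(L')^t$ trivially. By Mackey's formula the vertices of the summands of $M_N$ meet $N$ and $N'$ trivially. These two groups are the intersections of $\Delta$ with $G\times1$ and $1\times G'$. So the summand belonging to $b$ is basic, by 2.1.

\stat{Lemma 3.3.}{Let $A_0\trianglelefteq A$ be finite groups and $M$ an $\O A_0$-lattice with commutative local endomorphism algebra. For each 2-subgroup $S/A_0$ of $A/A_0$ let $M_S$ be an extension of $M$ to $S$. Assume that this family is compatible, up to isomorphism, with restriction and with conjugation by $A$. Then there is a central extension $\hat A$ of $A$ by a cyclic group of odd order, inflated from $A/A_0$, and an extension of $M$ to $\hat A$ whose restriction to each $S$ is isomorphic to $M_S$.}

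\pf Write $\End_{\O A_0}(M)^\times=k^\times\times C$, where $C$ is the group of units congruent to 1 modulo the radical. The abelian group $C$ is uniquely divisible by odd integers. Since $M$ is $A$-stable, it has a Clifford extension $\cal E$ of $A/A_0$ by $k^\times\times C$. Since $k^\times$ is uniquely 2-divisible, the isomorphism classes of extensions of $M$ to $S$ correspond to the $C$-classes of splittings of ${\cal E}/k^\times$ over $S/A_0$.

Thus ${\cal E}/k^\times$ splits over a Sylow 2-subgroup, and therefore it splits. Relative to a fixed splitting, the $M_S$ define a stable element in the first cohomology of a Sylow 2-subgroup with coefficients in $C$. By the stable element theorem it comes from $H^1(A/A_0,C)$. So some splitting induces all the $M_S$. Its preimage in $\cal E$ is a central extension of $A/A_0$ by $k^\times$, which is obtained from one by a finite subgroup of $k^\times$. This defines $\hat A$ and its action.

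\sect{4. Jordan decomposition}

In this section we construct replacements for the nonisolated blocks of groups of Lie type in odd characteristic. The use of restriction of scalars to include field automorphisms is due to Ruhstorfer \cite{Ru}. We also need to control vertices and to include the whole stabilizer of the block.

\para{4.1.} Let $\bG$ be a connected reductive group in odd characteristic, with Frobenius endomorphism $F$. A semisimple element $s\in\bG^{*F}$ of odd order defines a sum of blocks $e_s^\bG$, called its {\it series}. Let $\bL$ be dual to the smallest Levi subgroup $\bL^*$ containing $C^\circ_{\bG^*}(s)$. We call $s$ and its blocks {\it isolated} if $\bL=\bG$. Let $N$ be the stabilizer of $(\bL,e_s^\bL)$ in $\bG^F$. The group $N/\bL^F$ has odd order, it is trivial if $C_{\bG^*}(s)$ is connected, and it is cyclic in all cases below. For a parabolic subgroup $\bL\bU$, let $Y_\bU$ be the Deligne--Lusztig variety and put $M_\bU=H_c^{\dim Y_\bU}(Y_\bU,\O)e_s^\bL$. We use the following results of Bonnaf\'e--Rouquier \cite{BR} and Bonnaf\'e--Dat--Rouquier \cite{BDR}.

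\smallskip\noindent{\bf 4.1.1.}\quad The cohomology of $Y_\bU$ cut by $e_s^\bL$ is concentrated in degree $\dim Y_\bU$. The bimodule $M_\bU$ extends to $\bG^F\times N$, and every extension induces a Morita equivalence between $\O\bG^Fe_s^\bG$ and $\O Ne_s^\bL$. Corresponding blocks have the same fusion systems \cite[Theorems 7.5 and 7.7]{BDR}.

\smallskip\noindent{\bf 4.1.2.}\quad For two choices of $\bU$ there is an isomorphism $M_{\bU}\cong M_{\bU'}$ \cite[Theorem 7.2]{BDR}. It is built from closed immersions, projections and a shift map between varieties defined by $\bU$, $\bU'$ and $F$. It therefore commutes with the automorphisms of $(\bG,F)$ that stabilize $\bL$, $e_s^\bL$, $\bU$ and $\bU'$ (see also \cite{Ru}).

\smallskip\noindent{\bf 4.1.3.}\quad Let $J$ be a finite group of automorphisms of $(\bG,F)$ stabilizing $\bL$, $e_s^\bL$ and $\bU$. A 2-subgroup of $\bG^F\rtimes J$ with a fixed point on $Y_\bU$ is conjugate to a subgroup $R$ of $J$. The fixed variety of $R$ is the Deligne--Lusztig variety of $C_\bU(R)$ in $C_\bG(R)$. The element $\Br_R(e_s^\bL)$ is a sum of series of $C^\circ_\bL(R)$ whose dual connected centralizers, taken in the dual of $C_\bG^\circ(R)$, lie in the dual of $C^\circ_\bL(R)$ \cite[Sections 3 and 4]{BDR}. In particular, the correspondence of Brauer pairs in 4.1.1 respects series.

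\smallskip We also use two facts on groups all of whose components have classical type. An isolated element of odd order is central, and the principal block is the only unipotent 2-block \cite[Theorem 21.14]{CE}. Here ${}^3D_4$ does not count as classical.

\stat{Lemma 4.2.}{In the situation of 4.1.3, $M_\bU\otimes_\O M_\bU^*$ is a 2-permutation module for $\bG^F\rtimes J$.}

\pf This is the argument for Rickard's endosplit resolutions. By \cite{Ri}, the cohomology of $Y_\bU$ cut by $e_s^\bL$ is that of a bounded complex $C$ of 2-permutation modules, whose Brauer quotients compute the cohomology of the fixed varieties. By 4.1.3 and 4.1.1, each Brauer quotient of $C$ has cohomology in at most one degree. So all Brauer quotients of $C\otimes C^*$ have cohomology in degree 0 only.

A map of 2-permutation modules that is injective on all Brauer quotients is split injective \cite{Bo}, and dually. Removing contractible summands from both ends, we find that $C\otimes C^*$ is homotopy equivalent to a 2-permutation module in degree 0. This module is $M_\bU\otimes M_\bU^*$.

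\stat{Proposition 4.3.}{Let $\bG$ be simple and simply connected, with $\bG^F$ quasisimple. Let $L=\bG^F/Z$ with $Z$ central, and let $c$ be a nonnilpotent block of $L$, dominated by a block $\hat c$ of $\bG^F$. If $\hat c$ is not isolated, then $(L,c)$ has a replacement.}

\pf Let $s$, $\bL$ and $N$ be attached to $\hat c$ as in 4.1. There are two cases.

(1) The components of $\bL$ are classical. Then $s\in Z(\bL^*)$, and $c_0=e_s^\bL$ is a block.

(2) The group $\bG$ has type $E_7$ or $E_8$, and $\bL$ has an exceptional component. Then $C_{\bG^*}(s)$ and $Z(\bL)$ are connected. We let $c_0$ be the block of $\bL^F=N$ corresponding to $\hat c$.

Replace $\bG$ by its restriction of scalars to the prime field. This does not change $\bG^F$, and now the inner, diagonal, field and graph automorphisms of $\bG^F$ form the finite group $\Aut(\bG,F)$ of algebraic automorphisms commuting with $F$. This group contains $\Aut(L)_c$. The only case to check is $G_2(3^f)$. There $\bL$ is not a torus, since $c$ is not nilpotent. So $\bL$ has a long or a short root, and the exceptional graph automorphisms do not stabilize the series.

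Let $J$ be the stabilizer of $(\bL,c_0)$ in $\Aut(\bG,F)$ and let $J_0=(\bL/Z(\bG))^F\trianglelefteq J$. Put $A=\bG^F\rtimes J$ and $A_0=\bG^F\rtimes J_0$. Then $A$ induces every automorphism in $\Aut(L)_c$, and $C_A(\bG^F)=\{(n^{-1},{\rm ad}\,n)\mid n\in N\}\cong N$. We apply Lemma 3.3 to $M=M_\bU c_0$.

First, $\End_{\O A_0}(M)$ is commutative and local. To see this, take a regular embedding $\bG\le\tilde\bG$ and put $\tilde\bL=\bL Z(\tilde\bG)$. Inducing $M$ to $\tilde\bG^F\times\tilde\bL^F$ gives a direct sum of Morita bimodules as in 4.1.1, belonging to distinct series of $\tilde\bL^F$. Its endomorphism algebra is therefore $Z(\O\tilde\bL^Fc_0)$. The identity component of this algebra for the grading by $\tilde\bL^F/\bL^F$ is $\End_{\O A_0}(M)$, and it is a subalgebra of $Z(\O\bL^Fc_0)$.

Next, every 2-subgroup $S$ of $J$ stabilizes a parabolic subgroup with Levi complement $\bL$. In case (1), $S$ acts on the torus $Z(\bL^*)$ and fixes $s$. The component group of $Z(\bL^*)^S$ is a 2-group, so $s$ lies in its identity component. The centralizer of this identity component is then $\bL^*$. A generic cocharacter of it defines an $S$-stable parabolic subgroup of $\bG^*$, and dually one of $\bG$. In case (2), an element of $J$ that normalizes a simple factor of $\bG$ is inner on $\bG$, and hence lies in $J_0$. So we may choose the parabolic subgroup in one factor of each $S$-orbit and transport it by $S$.

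For an $S$-stable $\bU$, the module $M_\bU c_0$ extends $M$ to $A_0S$. By 4.1.2 it does not depend on $\bU$, so these extensions are compatible with restriction and conjugation. Lemma 3.3 gives an extension $\hat M$ to $\hat A$.

By Lemma 4.2, $\hat M\otimes\hat M^*$ is a 2-permutation module. It is projective over $\bG^F$ and over $\bL^F$, so the vertices of its summands meet these groups trivially. The same holds for $\hat M$, which is a summand of $\hat M\otimes\hat M^*\otimes\hat M$. The group $\hat N=C_{\hat A}(\bG^F)$ contains $\bL^F$ with odd index, so the vertices also meet $\hat N$ trivially.

The central extension $\hat N$ is inflated from the cyclic group $N/\bL^F$, so the twisted group algebra of $N$ acting on $\hat M$ is $\O N$. By 4.1.1, $\hat c\hat M$ induces a Morita equivalence between $\hat c$ and a block of $\hat N$. Now restrict to the preimage of $\Aut(L)_c$ in $\hat A$, and take $Z$-coinvariants as in 3.1. Since $N$ is a proper subgroup of $\bG^F$, we have $\nu(\hat N)<\nu(L)$.

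\sect{5. Blocks with small defect groups}

In this section we construct the remaining replacements. We adjust a stable equivalence by an endotrivial module, following Linckelmann's treatment of Klein four defect groups. For principal blocks with dihedral defect groups, compare \cite{KL}.

\stat{Lemma 5.1.}{Let $X$ be $A_4$ or $S_4$, and let $\Phi$ be an exact $k$-linear self-equivalence of the stable category of $kX$. Then $U=\Phi(k)$ is endotrivial, and $U^*\otimes\Phi(-)$ permutes the simple modules.}

\pf For $A_4$, the two nontrivial simple modules form the middle term of the Auslander--Reiten triangle from $\Omega k$ to $\Omega^{-1}k$.

For $S_4$, let $T$ be the 2-dimensional simple module. The module $Y=\Ind_{A_4}^{S_4}k$ is the unique nonsplit self-extension of $k$. The heart of the projective cover of $T$ is $T\oplus Y$. Hence $T$ is a summand of the middle term $E$ of the Auslander--Reiten triangle from $\Omega Y$ to $\Omega^{-1}Y$. As $kS_4$ is special biserial, $E$ has at most two summands. The space $\underline{\rm Hom}(k,\Omega Y)=\hat H^{-1}(A_4,k)$ is nonzero and embeds in $\underline{\rm Hom}(k,E)$. So $T$ is the only summand of $E$ with $\underline{\rm Hom}(k,T)=0$.

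In both cases it follows that a self-equivalence fixing $k$ permutes the simple modules. It also follows that $k$ generates the stable category as a thick subcategory, so that a module without Tate cohomology is projective.

The Cartan determinant is $|X|_2$, so dimension identifies the stable Grothendieck group with $\mathbb Z/|X|_2$. Hence $\dim U$ is odd, and $U\otimes U^*=k\oplus U'$. The groups $\widehat{\rm Ext}{}^i(U,U)$ and $\hat H^i(X,k)$ have the same dimension for all $i$. So $U'$ has no Tate cohomology and is projective. Finally $U^*\otimes\Phi(-)$ fixes $k$.

\stat{Proposition 5.2.}{Let $c$ be a block of a finite group $Y$ with maximal Brauer pair $(D,e_D)$, and let $Z\le Z(Y)$ have order at most 2. Assume that the corresponding block $\bar c$ of $\bar Y=Y/Z$ has the fusion system of $A_4$ or $S_4$. Then there is a central extension $X$ of $A_4$, $A_5$, $S_4$ or $S_5$ by $Z$, with Sylow 2-subgroup $D$, such that $c$ is Morita equivalent to the principal block of $X$ by a relatively $\Delta D$-projective bimodule on which $\Delta Z$ acts trivially. If $|D/Z|=8$, this bimodule is stable under every automorphism of $Y$ that centralizes $D$ and fixes $e_D$.}

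\pf Bars denote images modulo $Z$. Let $V\le D$ be the preimage of the four-group that is normal in the fusion system of $\bar c$. By \cite{KP}, the block of $N_Y(V,e_V)$ has source algebra $kX_0$ over $k$, where $X_0$ is a central extension of $A_4$ or $S_4$ by $Z$ with the fusion system of $c$. There is no twist, since $|D/V|\le2$ and $H^2(X_0/V,k^\times)=1$. Let $i$ be a source idempotent of $c$ belonging to $e_D$, and let $M$ be an indecomposable summand of $\O Yi\otimes_{\O D}\O X_0$ with vertex $\Delta D$. If $|\bar D|=8$, then $N_{X_0}(D)=D$, and $M$ is determined by $e_D$.

\smallskip{\it Step 1. $M_Z$ induces a stable equivalence of Morita type between $\bar c$ and $\O\bar X_0$.}

By Brou\'e's criterion \cite[Theorem 9.8.2]{Li}, it suffices to show that the Brauer quotients at the fully centralized subgroups $\bar R\ne1$ induce Morita equivalences. Let $Y_R$ and $X_R$ be the preimages of the centralizers of $\bar R$ in $\bar Y$ and $\bar X_0$. Then $X_R$ is a 2-group, and the relevant block of $Y_R$ is nilpotent with defect group $X_R$. Its simple module has trivial source. Indeed, the source is an endopermutation module for $\bar X_R/Z(\bar R)$, and this group has order at most 2 unless it is a four-group, where \cite{CEKL} applies. So this block has source algebra $kX_R$.

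Restrict $k\otimes M$ to $Y_R\times X_R$, cut by this block, and keep the summands whose vertices map onto overgroups of $\Delta\bar R$. The result corresponds to a permutation $k[X_R\times X_R]$-module $\Pi_R$, whose $Z$-coinvariants give the Brauer quotient in question. We must show that $\Pi_R$ is the regular bimodule $kX_R$. It is enough to do this for $|\bar R|=2$, as the other cases follow by taking further Brauer quotients. Since $Y$ and $X_0$ induce the same fusion, the point stabilizers of $\Pi_R$ are then conjugate to groups $\Delta R'$ with $R\le R'\le X_R$.

We first consider $V$. Let $N_V$ be the preimage in $Y\times X_0$ of the normalizer of $\Delta\bar V$. It contains the normalizers of $\Delta D$ and $\Delta V$. By the Burry--Carlson--Puig theorem, the Green correspondent of $k\otimes M$ is the only summand of the restriction to $N_V$ that contributes to $\Pi_V$. Up to a linear character of $X_0$, the same Green correspondent arises from the source algebra equivalence for $N_Y(V,e_V)$. So $\Pi_V$ is the regular bimodule.

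Now let $|\bar R|=2$. The Burry--Carlson--Puig theorem excludes a stabilizer $\Delta R'$ whenever $R'<D$ and $N_{X_0}(R')\le X_R$. If $\bar D=\bar V$, only $R'=D$ remains, and its multiplicity is 1 by the result for $V$.

Let $|\bar D|=8$ and $\bar R=Z(\bar D)$. Only $R'=D$ and $R'=V$ remain. The first occurs, and it already accounts for all of $\Pi_V$. So $\Pi_R$ is regular. The last case is $\bar R\not\le\bar V$. Here only $R'=X_R$ remains. Its multiplicity can be read off at the four-group $\bar X_R$, which contains $Z(\bar D)$, and so it is 1 by the previous case.

\smallskip{\it Step 2. Construction of the Morita equivalence.}

By \cite{Er,Ei}, there is a Morita equivalence $\Theta$ from the principal block of $k\bar X$ to $k\bar Y\bar c$, where $\bar X$ is $A_4$ or $A_5$ if $|\bar D|=4$, and $S_4$ or $S_5$ if $|\bar D|=8$. The subgroup $\bar X_0$ controls 2-fusion in $\bar X$. So there is a central extension $X$ of $\bar X$ by $Z$ containing $X_0$. By Brou\'e's criterion, restriction from the principal block of $\bar X$ to $\bar X_0$ is a stable equivalence of Morita type. If $X\ne X_0$, the nontrivial simple modules restrict to the unique nonsplit extensions of one nontrivial simple module by the other (for $A_5$), or of $T$ by $T$ (for $S_5$).

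Let $\Psi$ be the equivalence of Step 1, and apply Lemma 5.1 to $\Phi=\Psi^{-1}\circ\Theta\circ\Res^{-1}$. We find an endotrivial module $U$ such that $\Psi(U\otimes\Res(-))$ sends simple modules to simple modules in the stable category. Lift $U$ to an endotrivial lattice \cite{LMS}, and let $M'$ be the bimodule of the functor $M\otimes_{\O X_0}(U\otimes\Res(-))$ on the principal block of $X$. It is relatively $\Delta D$-projective, and $\Delta Z$ acts trivially on it. By \cite[Theorem 2.1]{Li2}, $M'_Z$ is the direct sum of a Morita bimodule and a projective bimodule.

As $M'$ is free over $\O Z$, the projective summand lifts to a summand of $M'$ that is projective over $(Y\times X)/\Delta Z$. Let $M''$ be a complement. It is projective on either side, and $M''_Z$ is a Morita bimodule. The map $\O Yc\to\End_{\O X}(M'')$ between free $\O Z$-modules is thus an isomorphism modulo the augmentation ideal. Hence it is an isomorphism, and the same holds on the other side. (This use of Nakayama's lemma is due to Rouquier.) So $M''$ is the required bimodule. The last assertion follows from the uniqueness of $M$ and the Krull--Schmidt theorem.

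\stat{Proposition 5.3.}{Let $c$ be a block of a quasisimple group $L$ with $|L/Z(L)|>60$. Assume that $Z=O_2(Z(L))$ has order at most 2, and let $\bar c$ be the corresponding block of $\bar L=L/Z$. Then $(L,c)$ has a replacement in each of the following cases.

\smallskip\noindent{\rm (i)} $c$ is the principal block of ${}^2G_2(q)$ with $q\ge27$, or the block of $Co_3$ with defect group $\mathbb Z_2^3$.

\smallskip\noindent{\rm (ii)} $\bar c$ has the fusion system of $A_4$ or $S_4$, and $\Out(\bar L)_{\bar c}=1$.

\smallskip\noindent{\rm (iii)} $\bar L$ is simple, $\bar c$ has the fusion system of $A_4$, the group $\Out(\bar L)_{\bar c}$ is cyclic of twice odd order, and the block of $\bar L.2$ covering $\bar c$ has defect group $D_8$.}

\pf (i) Let $X={}^2G_2(3)$. By \cite{KMN}, which for the Ree groups rests on work of Okuyama, $c$ is Morita equivalent to the principal block of $X$ by a 2-permutation bimodule with diagonal vertex. For $Co_3$ take $A=L\times X$. For a Ree group, $\Out(L)$ has odd order and is represented by field automorphisms that centralize the normalizer of the vertex in $L\times X$. By the Green correspondence they stabilize the bimodule. Apply Lemma 3.3 to $L\times X\trianglelefteq\Aut(L)\times X$.

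(ii) Apply Proposition 5.2 to $Y=L$, and take $A=(L\times X)/\Delta Z$.

(iii) Let $u$ be an involution outside $\bar L$ in the defect group $D_8$, and put $Y=L\rtimes\langle u\rangle$. Let $D$ be the defect group of $c$ in $Y$ above $D_8$. By a Frattini argument, the odd part of $\Out(L)_c$ is generated by an automorphism $\sigma$ of odd order that normalizes this $D_8$, and hence centralizes it. So $\sigma$ acts on $Y$ and centralizes $D$. It also centralizes the 2-group $N_Y(D)/C_Y(D)$, which is transitive on the possible blocks $e_D$. So $\sigma$ fixes $e_D$.

Take $X$ and $M''$ from Proposition 5.2, and let $X'\le X$ be the preimage of the alternating group. The group $\Delta=(L\times X')\Delta D$ has index 2 in $Y\times X$ and contains a vertex of $M''$. By Green's theorem $M''$ is induced from an $\O\Delta$-module $M_0$. So $M''$ is a graded Morita bimodule, and $M_0$ induces a Morita equivalence between $\O Lc$ and the principal block of $X'$ (see \cite{Ma}). Since $\sigma$ has odd order and stabilizes $M''$, it stabilizes $M_0$. Apply Lemma 3.3 to $\Delta/\Delta Z\trianglelefteq(\Delta/\Delta Z)\rtimes\langle\sigma\rangle$, with $\sigma$ trivial on $X$. The centralizer of $L$ in the resulting group contains $X'$ as a normal subgroup of odd index, so 3.1 applies.

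\sect{6. Quasisimple groups}

In this section we find the blocks not covered by Proposition 4.3 whose fusion systems have a nontrivial normal subgroup.

\para{6.1.} Let $L$ be quasisimple with centre of odd order. Let $c$ be a faithful nonnilpotent block of $L$, with fusion system $\F_c$. Let $L\le L_1$ with $|L_1:L|\le2$ and $C_{L_1}(L)=Z(L)$. Assume that $c$ is $L_1$-stable, and let $\F_1$ be its fusion system as a block of $L_1$. Lemma 2.5(ii) gives the following.

\smallskip\noindent{\bf 6.1.1.}\quad If $O_2(\F_c)=1\ne O_2(\F_1)$, then $O_2(\F_1)$ is generated by an involution $t\in L_1\setminus L$, which is central in $\F_1$. Then $t$ centralizes a defect group of $c$ and fixes the Brauer pairs below it, and $C_L(t)$ has a block with fusion system $\F_c$.

\stat{Lemma 6.2.}{Let $L$ be a central quotient of $\bG^F$, with $\bG$ as in Proposition 4.3 and defined over $\mathbb F_q$. Assume that $c$ is isolated and not principal. Then $O_2(\F_1)=1$, unless $\bG$ has type $E_7$ and $c$ satisfies Proposition 5.3(iii).}

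\pf Let $c$ lie in the series $s$. Let $D$ be a defect group, and $\F$ the fusion system, of the corresponding block of $\bG^F$.

\smallskip{\it Step 1. The system $\F_c$ for $s=1$.}

Let $(z,e)$ be a Brauer element with $z$ noncentral and $z^2$ central. The block $e$ is unipotent by 4.1.3 and nonprincipal by Brauer's third main theorem. So $C_\bG(z)$ has an exceptional component. It must be $E_6T_1$ in $E_7$, or $E_7A_1$ in $E_8$. For the other types this shows that nonprincipal unipotent blocks have central defect groups.

In type $E_7$, the centre of $C_\bG(z)$ is the one-dimensional torus $T_1$, which contains $Z(\bG)$. So $z$ has order 4, and $D$ is generalized quaternion. The block $e$ covers a block of defect zero of the factor $E_6$. Hence its defect group is $O_2(T_1^F)$, which is cyclic of order $m=|q^2-1|_2/2$. As this holds for all $z$, the group $\bar D=D/Z(\bG)^F$ is dihedral of order $m$, and all its involutions are conjugate.

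In the adjoint group $L.2$, the image of $T_1$ again has a rational cyclic subgroup of order $m$. So the defect group of the covering block is not $\bar D\times\mathbb Z_2$. If $m\ge8$, then $O_2(\F_c)=1$, and $t$ in 6.1.1 is not diagonal. If $m=4$, then $q\equiv\pm3\pmod8$. The covering block is not nilpotent, so its defect group is $D_8$. This is the exception in the statement.

By \cite{En}, $E_7(q)$ has exactly two nonprincipal unipotent 2-blocks, both with noncentral defect groups, and $E_8(q)$ has exactly two of positive defect. So in $E_8(q)$ there are just two classes of Brauer elements $(z,e)$ as above, one for each block. Hence all involutions of $D$ are conjugate. The group $D$ contains a Sylow 2-subgroup of the factor $SL_2(q)$, and a central product $\mathbb Z_4\circ Q_8$. So $O_2(\F_c)=1$ by 2.2.

\smallskip{\it Step 2. The system $\F_c$ for $s\ne1$.}

In this step only, take $\bG$ adjoint in type $E_7$. This treats $\F_c$ and the diagonal extension together, because $O_2(\F_c)$ is normal in the fusion system of $L.2$.

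Let $(\bT,\theta)$ be a pair in the series, with $\theta$ of odd order. Let $\Phi_s$ consist of the roots whose coroots are roots of $C^\circ_{\bG^*}(s)$. Its type is $A_2$, $2A_2$, $3A_2$ or $A_5+A_2$ in $G_2$, $F_4$, $E_6$ or $E_7$ respectively, and $A_8$, $2A_4$ or $E_6+A_2$ in $E_8$. It spans a sublattice of odd index in $X(\bT)$. Each component $\Psi$ has automorphism group $\pm W(\Psi)$. So we may choose $\bT$ so that $F^a$ acts on $\Psi$ as $\pm q^a$, where $a$ is the length of the $F$-orbit of $\Psi$.

Fix a component $\Psi$ of type $A_{2n}$. Let $z\in\bT^F$ be the product, over the $F$-orbit of $\Psi$, of the involutions ${\rm diag}(-1,\dots,-1,1)$. Its centralizer is connected, and is of classical type or of type $E_7A_1$. In $E_7$, the connected centralizers of elements of odd order that are not Levi subgroups have type $3A_2$ or $A_5+A_2$. It follows that the roots of $\Phi_s$ trivial on $z$ form the root system of a Levi subgroup $\bL$ of $C_\bG(z)$. The character $\theta$ extends to $\bL^F$, and $z$ is the only involution of $Z(\bL)^F$. Moreover $|\bL^F|_2=|C_{\bG^*}(s)^F|_2$, and this number bounds the orders of the defect groups in the series.

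By \cite[Theorem 1.2 and the tables for $\ell=2$]{KM}, the blocks in the series are conjugate under diagonal automorphisms, except that for $E_6+A_2$ there are two further blocks. These come from the two cuspidal unipotent characters of defect zero of $E_6^\epsilon(q)$. Their defect groups have order $|SL_3^\epsilon(q)|_2$, and their defining Brauer pairs contain $z$ with a block in the series of $\theta$. So in every case there is a Brauer element $(z,e)$ with $e$ in the series of $\theta$, and by comparing orders we may take $D$ to be a defect group of $e$.

Apply 4.1.1 to $C_\bG(z)$, and twist by a linear character. We find that $C_\F(z)$ contains the fusion system of a group $J$ with Sylow 2-subgroup $D$. Here $J=\bL^F$, or $J=GL_2^\epsilon(q)$ for the two further blocks.

Suppose that $O_2(\F)\ne1$, and let $V=\Omega_1(Z(O_2(\F)))$. A factor of $J$ of type $A_1$ is a group $SL_2$, with central involution $z$. Also $O_{2'}(J)$ is central. So $V\trianglelefteq J$ by 2.2. The intersection of $V$ with each simple factor of $J$ is central in that factor, and so $V$ centralizes it. Hence $V\le Z(J)$, and $V=\langle z\rangle$.

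Choose $\alpha\in\Psi$ with $\alpha(z)=-1$, and let $w$ be the product of the reflections in the $F$-orbit of $\pm\alpha$. Then $w$ is $F$-fixed, it fixes $\theta$, and $z^w\ne z$. Put $R=\langle z,z^w\rangle\le J$. By 4.1.3 there is a Brauer pair $(R,e')\ge(z,e)$ such that $e'$ covers a block of $C_\bG^\circ(R)^F$ in the series of $\theta$.

The element $w$ fixes every block in this series. Indeed, by 4.1.1 there is only one such block, with two exceptions. In type $E_6$ there may be three, permuted cyclically by diagonal automorphisms, with which the involution $w$ commutes. For $E_6+A_2$ the blocks are indexed by the unipotent blocks of the factor $E_6$, which $w$ centralizes. Since $C_\bG(R)/C^\circ_\bG(R)$ is a 2-group, $w$ fixes $e'$. So $\langle z\rangle$ is not strongly closed, a contradiction.

\smallskip{\it Step 3. Outer involutions.}

It remains to exclude the involution $t$ of 6.1.1. We have dealt with diagonal automorphisms, and $G_2(3^f)$ has no blocks of the kinds found above. So either $t$ is induced by a Frobenius endomorphism $\sigma$ with $\sigma^2=F$, or it is a graph automorphism in type $E_6$.

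In the first case $q\equiv1\pmod8$. Let $d\in D$ be fully centralized and put $\bS=Z^\circ(C_\bG(d))$. This torus is $\sigma$-stable, and $O_2(\bS^F)\le D$. By Lang's theorem, each $\sigma$-fixed involution of $\bS$ has the form $\sigma(x)x^{-1}$ with $x\in O_2(\bS^F)$. We look for a $d$ for which this is impossible.

For the unipotent blocks of $E_7$, the map $x\mapsto[x,\sigma]$ is a homomorphism from $C_L(t)$ to $Z(\bG)$. It is trivial on $\bar D$, which is the focal subgroup of a block of $C_L(t)$. So $\sigma$ centralizes $D$, and any $d$ of order 4 gives a contradiction.

In the other cases $D$ contains a Sylow 2-subgroup of a group $SL_2(q^a)$ attached to an orbit of $a\le3$ orthogonal roots. So we may take $d=\lambda(\zeta)$, where $\zeta$ has order 8 and $\lambda$ is conjugate to the sum of their coroots. Since $|\langle\beta,\lambda\rangle|<8$ for all roots $\beta$, the torus $\bS$ contains the image of $\lambda$. Then $d^4$ is a noncentral $\sigma$-fixed involution of $\bS$. This contradicts $[D,\sigma]\le Z(\bG)$.

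Finally let $t$ be a graph automorphism of $E_6$, so that $\Phi_s=3A_2$. Put $R=O_2(\bT^F)$. As in Step 2, we may assume that $R\le D$ and that its Brauer pair lies over the series of $\theta$. No root of $\Phi_s$ is trivial on $R$, so this series determines $(\bT,\theta)$ up to conjugacy in $C_\bG(R)^F$. Hence there is an automorphism $w$ of the root system, not in the Weyl group, which commutes with $F$, fixes $\theta$ and centralizes $R$.

Modulo $W(\Phi_s)$, an automorphism fixing $s$ is a symmetry of the extended Dynkin diagram. So $w$ interchanges two components of $\Phi_s$. As $w$ commutes with $F$ and centralizes $R$, these two components form an $F$-orbit. Write $F=q\phi$. Then $\phi^2$ is $\pm1$ on each component and is 1 on the third, so $\phi^2=1$. The part of $R$ belonging to the orbit is therefore homocyclic of rank 2 and exponent $|q^2-1|_2$. So $\phi^{-1}w$ induces an automorphism of the root system $A_2$ that is congruent to the scalar $q$ modulo $|q^2-1|_2$. This is impossible, since $q\not\equiv\pm1$ modulo $|q^2-1|_2$.

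\stat{Proposition 6.3.}{Keep the notation of 6.1. If $L$ is a central quotient of a group $\bG^F$ as in Proposition 4.3, assume that $c$ is isolated. If $O_2(\F_1)\ne1$, then either $L\in\B$, or the corresponding block of every perfect central extension of $L$ by a 2-group satisfies the hypotheses of Proposition 5.3.}

\pf Suppose first that $\F_1$ is the fusion system of the group $L_1$. By 2.2, either $L\in\B$, or $L$ is a Ree group, or $L=PSL_2(q)$ with $5<q\equiv\pm3\pmod8$. The last two are cases (i) and (iii) of Proposition 5.3. This settles principal blocks.

The same argument applies to a block of maximal defect if $C_{L_1}(R)=Z(R)\times Z(L)$ for all centric subgroups $R$ of a Sylow 2-subgroup. This condition holds if the centralizer in $L_1/Z(L)$ of some 2-central involution has a 2-group as its generalized Fitting subgroup. It therefore holds for groups of Lie type in characteristic 2, including the Tits group. For these groups every block of positive defect has maximal defect.

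Lemma 6.2 covers the generic groups of Lie type in odd characteristic, except ${}^2G_2(q)$. The nonprincipal blocks of ${}^2G_2(q)$ are nilpotent. Indeed, their defect groups have order at most 4, and an element of order 3 normalizing a four-group fixes no nonprincipal block of its centralizer.

Let $L=A_n$ with $n\ge7$. A block of $S_n$ of weight $w$ has the fusion system of $S_{2w}$ \cite{P2}. So $\F_1$ is the fusion system of $A_{2w}$ or $S_{2w}$. By 2.2 we get $w=2$, which is case (iii).

Let $L$ be sporadic. By \cite{La}, the nonprincipal blocks with noncyclic defect groups are those in the following list.

\smallskip\noindent{\bf 6.3.1.}\quad Blocks with Klein four defect groups in $Ru$, $M_{12}$, $J_2$, $HS$ and $Fi_{24}'$. The first is in case (ii). The others are in case (iii), since the covering block of $L.2$ has defect group $D_8$. For $M_{12}$, $J_2$ and $HS$, the outer automorphism interchanges the two characters of degree 16, 224 and 896 respectively. For $Fi'_{24}$, the normalizer of the four-group in $Fi_{24}$ is $S_4\times O_8^+(2){:}S_3$. The block comes from an extension of the Steinberg character to $O_8^+(2){:}3$ whose stabilizer is $S_4\times O_8^+(2){:}3$.

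\smallskip\noindent{\bf 6.3.2.}\quad Blocks with defect group $D_8$ in $Co_1$, $Fi_{23}$ and the Baby Monster. Here $\Out(L)=1$, so $O_2(\F_1)\ne1$ gives case (ii).

\smallskip\noindent{\bf 6.3.3.}\quad Blocks with three simple modules and defect group $D_8$ in $He$, $Suz$, $O'N$ and $Fi'_{24}$, or $SD_{16}$ in $HN$ and the Monster. All involutions are conjugate, so $O_2(\F_c)=1$. By \cite{At}, the centralizers in $L$ of outer involutions are $3.S_7$ in $He$; $J_2.2$ and $M_{12}.2$ in $Suz$; $J_1$ in $O'N$; $Fi_{23}$ and $2^2.U_6(2).S_3$ in $Fi_{24}'$; and $S_{10}$ in $HN$. None of these has a block with the same defect group and three simple modules. So $O_2(\F_1)=1$ by 6.1.1.

\smallskip\noindent{\bf 6.3.4.}\quad The block of $Co_3$ in case (i), and a block of $Ly$ whose defect group is a Sylow 2-subgroup of $2.A_8$. The group $Ly$ has no outer automorphisms and one class of involutions, with centralizer $2.A_{11}$. This centralizer has only one nonprincipal block. So all involutions of the defect group are conjugate, and $O_2(\F_1)=1$.

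\smallskip There remain the triple covers of $A_6$, $U_4(3)$, $G_2(3)$, $M_{22}$, $J_3$, $A_7$, $\Omega_7(3)$, $McL$, $Suz$, $O'N$, $Fi_{22}$ and $Fi'_{24}$. We use the involution centralizers in \cite{At}. In the first five simple groups they all have a 2-group as generalized Fitting subgroup. So blocks of positive defect have maximal defect, and the second paragraph applies.

For the other seven, outer automorphisms invert the centre. Hence $\Out(L)_c=1$ and $L_1=L$. The blocks of the involution centralizers show that a faithful block of nonmaximal defect has cyclic or dihedral defect groups. The Sylow 2-subgroups of $3.A_7$ are dihedral too. For these blocks, $O_2(\F_1)\neq1$ gives case (ii).

The other blocks of maximal defect satisfy the condition on centric subgroups. For $\Omega_7(3)$, $Suz$, $Fi_{22}$ and $Fi'_{24}$ there is a 2-central involution of the required kind. In $McL$ and $O'N$, the centralizers of nontrivial elements of odd order have Sylow 2-subgroups of order at most 8, and these are not centric.

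In every instance of cases (i), (ii) and (iii) found above, the Schur multiplier has 2-part at most 2, and it is trivial in case (i). This completes the proof.

\sect{7. Proof of the Theorem}

We now combine the previous sections, and then deduce the corollaries.

\para{7.1.} Among the blocks basically Morita equivalent to $b$, choose a block $h$ of a group $H$ such that the triple
$$(\nu(H),\ |H:O_{2'}(Z(H))|,\ |H|)$$
is lexicographically minimal. The Fong--Reynolds and K\"ulshammer--Puig reductions \cite{KP} are basic and do not increase $\nu$. So, as in \cite[Proposition 6.1]{AE}, every block of a normal subgroup covered by $h$ is $H$-stable, and a normal subgroup on which $h$ covers a nilpotent block lies in $O_2(H)Z(H)$. Also $O_{2'}(H)$ is central, and $h$ is faithful on it. In particular the blocks of the components of $H$ covered by $h$ are not nilpotent. By Proposition 3.2, none of them has a replacement.

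Let $L\notin\B$ be a component, with block $c$, and put $Z=O_2(Z(L))$. Propositions 4.3, 5.3 and 6.3 give the following.

\smallskip\noindent{\bf 7.1.1.}\quad For $L/Z$ and any overgroup $L_1$ as in 6.1, we have $O_2(\F_1)=1$.

\smallskip From now on $P$ and $\F$ refer to $h$, and $Q_0=O_2(\F)$.

\stat{Lemma 7.2.}{The group $Q_0$ centralizes every component $L\notin\B$.}

\pf Let $D=P\cap L$, a defect group of $c$. Apply Lemma 2.5(ii) to the layer $E(H)$, whose block has as fusion system the central product of those of the components. By 7.1.1, $Q_0\cap E(H)$ projects trivially to $L/Z(L)$. Since $[Q_0,D]\le Q_0\cap E(H)$ and $D\ne Z$, the group $Q_0$ normalizes $L$ and centralizes $D/Z$.

Suppose that some $x\in Q_0$ induces an automorphism of order 2 on $L$. Put $C=O_2(C_{L\langle x\rangle}(L))$ and $L_1=L\langle x\rangle/C$. Apply 2.4 with $N=L$ and $P_1=D\langle x\rangle$. We obtain the fusion system $\F_1$ on $P_1/C$, and $xC$ is central in $P_1/C$.

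Let $R/C$ be $\F_1$-essential. It contains the centre of $P_1/C$. So $x\in R$, and $R\cap L$ is not central in $L$, whence $C_H(R)$ normalizes $L$. The group $O^{2'}(\Aut_{\F_1}(R/C))$ is generated by inner automorphisms and by the 2-elements $y$ of $N_L(R,f_R)$. By 2.4.1 such a $y$ induces an $\F$-automorphism of $R$. Hence $[x,y]\in Q_0\cap L\le C$. Lemma 2.5(i) now gives $1\ne xC\in O_2(\F_1)$, contrary to 7.1.1.

\para{7.3.} Proof of {\bf Theorem} (a)

\medskip Write $K=K_1\cdots K_m$ as a product of components. The nonnilpotent blocks of groups in $\B$ have maximal defect. So $S=P\cap K$ is a Sylow 2-subgroup of $K$. Put $S_i=P\cap K_i$, and let $\bar S_i$ be its image in $K_i/Z(K_i)$. We have $\Omega_1(\bar S_i)=Z(\bar S_i)$, and $\bar S_i/Z(\bar S_i)$ is abelian. So $S$ has a central series of subgroups that are strongly closed even in $H$. By \cite[Proposition I.4.6]{AKO}, $S$ is normal in $\F$. Thus $O_2(H)S\le Q_0$.

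An automorphism of $K_i$ that centralizes $\bar S_i$ is induced by an element of $S_i$. Hence $C_H(S)\le SC_H(K)$, and the elements of odd order of $C_H(S)$ centralize $K$. Block idempotents are supported on elements of odd order. So $N_K(S)$ fixes the Brauer pairs at $S$ and at $O_2(H)S$, and it acts on these groups by $\F$-automorphisms.

It follows that $\Aut_K(S)$ and $\Aut_{Q_0}(S)$ normalize each other. Their commutator is then a 2-subgroup of $\Aut_K(S)$, and so lies in ${\rm Inn}(S)$. So $Q_0$ centralizes the direct product of the nontrivial groups $N_{K_i}(S_i)/S_iZ(K_i)$, and in particular it normalizes each $K_i$. An outer automorphism of $K_i$ of 2-power order acts on the $i$-th factor as a nontrivial field automorphism. So $Q_0$ induces inner automorphisms, and $Q_0=S\,C_{Q_0}(K)$.

By Lemma 7.2, $C_{Q_0}(K)$ lies in the normal subgroup $C=C_H(E(H))$. We have $F^*(C)=O_2(H)\times O_{2'}(H)$ and $O_2(C/F^*(C))=1$. In the fusion system of the block of $C$, the subgroup $O_2(H)$ is therefore centric, with outer automizer $C/F^*(C)$. So it is the largest normal subgroup of that system. Lemma 2.5(ii) gives $C_{Q_0}(K)\le O_2(H)$, and hence $Q_0=O_2(H)S$.

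\para{7.4.} Proof of {\bf Theorem} (b) and {\bf Corollary 1}

\medskip Choose $y_i\in N_{K_i}(S_i)$ of odd order acting irreducibly and nontrivially on $Z(\bar S_i)$, and also on $\bar S_i/Z(\bar S_i)$ when $\bar S_i$ is nonabelian. Let $Q$ be normal in $\F$. By 7.3, $y_i$ induces an $\F$-automorphism of $Q$, and $[Q,y_i]\le Q\cap K_i$. As $y_i$ has no fixed points on $\bar S_i$, the image of $[Q,y_i]$ in $\bar S_i$ is the projection of $Q$. It is $1$, $Z(\bar S_i)$ or $\bar S_i$.

If it is $\bar S_i$, then $[Q,y_i]=S_i$. If it is $Z(\bar S_i)\ne\bar S_i$, then $[Q,y_i]$ is elementary abelian of order at least 4. (For the covers of $Sz(8)$, note that an element of order 7 fixes no nonzero quadratic form on $\mathbb F_2^3$.) In both cases $[Q,y_i]$ is isomorphic to a Sylow 2-subgroup of a group in $\B$, and $Q\cap K\not\le Z(K)$.

So under the hypothesis of (b), or of Corollary 1, all the projections are trivial and $Q\le O_2(H)$. The Brauer pair at $O_2(H)$ is $H$-stable by 7.1. Hence $H$ acts on $O_2(H)$ by $\F$-automorphisms, and $Q\trianglelefteq H$. The Brauer correspondent of $h$ at $Q$ is then $h$ itself. By 2.1 it is basically Morita equivalent to $b_Q$, and so $b$ is too.

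\para{7.5.} Proof of {\bf Theorem} (c)

\medskip Let $Q=Q_0$. If $K=1$, apply (b). Conversely, suppose that $h$ and $b_Q$ are basically Morita equivalent, with source $V$. The induced isomorphism of fusion systems preserves $Q$. Let $W$ be a simple module in $h$. The corresponding simple module is a summand of $\Ind_P^{N_G(Q)}(V\otimes W)$, and $Q$ acts trivially on it. So $k$ is a summand of $\Res_Q(V\otimes W)$. By \cite{BC}, $\Res_QW$ has a summand of odd dimension, and hence so has $\Res_SW$.

Therefore, for some simple summand $W_0$ of $\Res_KW$, the trace map $\End_k(W_0)\to k$ splits over $S$. It then splits over $K$, so $\dim W_0$ is odd. By Clifford's theorem, all simple modules in the block of $K$ covered by $h$ have odd dimension.

But every block of maximal defect of a group in $\B$ has a simple module of even dimension. One can take dimension 2 for $SL_2(2^n)$, dimension 4 for $Sz(2^{2n-1})$, dimension 8 or 24 for $SU_3(2^n)$, and dimension 20 for $J_1$. So $K=1$.

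\para{7.6.} Proof of {\bf Corollary 2}

\medskip Suppose that $L\notin\B$ is a component. Then $P\cap L$ centralizes $Q_0$ by Lemma 7.2, and it is not contained in $Q_0$ by (a). This is impossible if $\F$ is constrained. So $Q_0$ is a Sylow 2-subgroup of $F^*(H)$, and 7.3 shows that $C_H(Q_0)=Z(Q_0)\times O_{2'}(H)$.

Hence $N_H(Q_0)$ has a single block over each character of $O_{2'}(H)$. This block has maximal defect, and its fusion system is that of the group $N_H(Q_0)$. Since $H=KN_H(Q_0)$, the group $P$ is a Sylow 2-subgroup of $H$, and $\F=\F_P(N_H(Q_0))$. Finally $O_2(H)$ and $S$ are normal in $\F_P(H)$, by the strongly closed series in 7.3. So $\F_P(H)=\F_P(N_H(Q_0))=\F$.

\begin{thebibliography}{99}\small
\bibitem{AE} J. An and C. W. Eaton, Morita equivalence classes of blocks with extraspecial defect groups $p_+^{1+2}$, arXiv:2310.02150.
\bibitem{AKO} M. Aschbacher, R. Kessar and B. Oliver, {\it Fusion systems in algebra and topology}, Cambridge University Press, 2011.
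\bibitem{BC} D. J. Benson and J. F. Carlson, Nilpotent elements in the Green ring, J. Algebra 104 (1986).
\bibitem{BDR} C. Bonnaf\'e, J.-F. Dat and R. Rouquier, Derived categories and Deligne--Lusztig varieties II, Ann. of Math. 185 (2017).
\bibitem{BR} C. Bonnaf\'e and R. Rouquier, Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig, Publ. Math. IH\'ES 97 (2003).
\bibitem{Bo} S. Bouc, R\'esolutions de foncteurs de Mackey, Proc. Sympos. Pure Math. 63 (1998).
\bibitem{CE} M. Cabanes and M. Enguehard, {\it Representation theory of finite reductive groups}, Cambridge University Press, 2004.
\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, {\it Atlas of finite groups}, Oxford University Press, 1985.
\bibitem{CEKL} D. A. Craven, C. W. Eaton, R. Kessar and M. Linckelmann, The structure of blocks with a Klein four defect group, Math. Z. 268 (2011).
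\bibitem{Ea} C. W. Eaton, Blocks whose defect groups are Suzuki 2-groups, arXiv:2401.04028.
\bibitem{EKKS} C. W. Eaton, R. Kessar, B. K\"ulshammer and B. Sambale, 2-blocks with abelian defect groups, Adv. Math. 254 (2014).
\bibitem{EL} C. W. Eaton and M. Livesey, Morita equivalence classes of 2-blocks with abelian defect groups of rank 4, J. London Math. Soc. (2024).
\bibitem{Ei} F. Eisele, $p$-adic lifting problems and derived equivalences, J. Algebra 356 (2012).
\bibitem{En} M. Enguehard, Sur les $l$-blocs unipotents des groupes r\'eductifs finis quand $l$ est mauvais, J. Algebra 230 (2000).
\bibitem{Er} K. Erdmann, {\it Blocks of tame representation type and related algebras}, Lecture Notes in Math. 1428, Springer, 1990.
\bibitem{Ga} P. Gautam, 2-blocks with defect group of rank 2, arXiv:2611.15332.
\bibitem{Go} D. M. Goldschmidt, 2-fusion in finite groups, Ann. of Math. 99 (1974).
\bibitem{KM} R. Kessar and G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture, Ann. of Math. 178 (2013).
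\bibitem{KL} S. Koshitani and C. Lassueur, Splendid Morita equivalences for principal 2-blocks with dihedral defect groups, Math. Z. 294 (2020).
\bibitem{KMN} S. Koshitani, J. M\"uller and F. Noeske, Brou\'e's abelian defect group conjecture holds for the sporadic simple Conway group $Co_3$, J. Algebra 348 (2011).
\bibitem{KP} B. K\"ulshammer and L. Puig, Extensions of nilpotent blocks, Invent. Math. 102 (1990).
\bibitem{La} P. Landrock, The non-principal 2-blocks of sporadic simple groups, Comm. Algebra 6 (1978).
\bibitem{LMS} C. Lassueur, G. Malle and E. Schulte, Simple endotrivial modules for quasi-simple groups, J. Reine Angew. Math. 712 (2016).
\bibitem{Li2} M. Linckelmann, Stable equivalences of Morita type for self-injective algebras and $p$-groups, Math. Z. 223 (1996).
\bibitem{Li} M. Linckelmann, {\it The block theory of finite group algebras II}, Cambridge University Press, 2018.
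\bibitem{Ma} A. Marcus, On equivalences between blocks of group algebras: reduction to the simple components, J. Algebra 184 (1996).
\bibitem{P2} L. Puig, The Nakayama conjecture and the Brauer pairs, S\'eminaire sur les groupes finis III, Publ. Math. Univ. Paris VII, 1986.
\bibitem{P} L. Puig, {\it On the local structure of Morita and Rickard equivalences between Brauer blocks}, Birkh\"auser, 1999.
\bibitem{PZ} L. Puig and Y. Zhou, A local property of basic Morita equivalences, Math. Z. 256 (2007).
\bibitem{Ri} J. Rickard, Finite group actions and \'etale cohomology, Publ. Math. IH\'ES 80 (1994).
\bibitem{Ru} L. Ruhstorfer, Derived equivalences and equivariant Jordan decomposition, Represent. Theory 26 (2022).
\bibitem{WZZ} C. Wu, K. Zhang and Y. Zhou, Blocks with defect group $\mathbb Z_{2^n}\times\mathbb Z_{2^n}\times\mathbb Z_{2^m}$, J. Algebra 510 (2018).
\bibitem{ZZ} K. Zhang and Y. Zhou, Inertial 2-blocks with abelian defect groups, arXiv:2604.09186.
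\end{thebibliography}

\end{document}
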